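\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Real arrangements with up to eight lines]
{A short proof that the lattice determines $\pi_1$ for real arrangements
with up to eight lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garber, Teicher and Vishne showed by computer that the affine and projective
fundamental groups of a real arrangement of at most $8$ lines depend only on
its incidence lattice. We give a short proof which involves no classification
of arrangements. An argument with a $3\times3$ grid shows that some line
carries at most two multiple points, and induction then deforms any two
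arrangements with the same lattice into each other. The only theorem we quote
is that of Sylvester and Gallai. A separate section extends the result to
arrangements with parallel lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cL$ be a \emph{line arrangement}, that is, a finite union of lines in
$\C^2$. It is \emph{real} if each line has an equation with real coefficients.
Its \emph{affine} and \emph{projective fundamental groups} are those of the
complement of $\cL$ in $\C^2$ and of the complement of its closure in
$\C\PP^2$. Its \emph{incidence lattice} consists of the plane, the lines, their
intersection points and the empty set, ordered by inclusion.

In general the lattice does not determine the groups. Counterexamples with $13$
lines were found by Rybnikov \cite{Ry} in the complex case, and by Artal
Bartolo, Guerville-Ball\'e and Viu-Sos \cite{AGV} in the real case. For few
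lines the answer is positive. Fan \cite{Fa1} treated the projective group for
at most $6$ lines. Garber, Teicher and Vishne \cite[Theorem 8.3]{GTV} treated
both groups for at most $8$ real lines, using a computer to enumerate wiring
diagrams and to compare about $200$ pairs of groups.

A proof by deformation was announced by Fan \cite{Fa2}. The closest work to
ours is that of Nazir and Yoshinaga \cite{NY}, whose proof covers complex
arrangements as well. They show that the realization space is irreducible when
the multiple points can be covered in a suitable way by three lines. An
analysis of five cases, with further subcases, shows that for at most $8$ lines
only the MacLane arrangements have no such cover. They conclude by Randell's
lattice-isotopy theorem \cite{Ra}, which rests on Thom's isotopy lemma.

Our purpose is to prove the theorem of \cite{GTV} with no case analysis. We
keep the deformation strategy, and the observation of \cite[Lemma 3.2]{NY} that
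a line with at most two multiple points can be carried along in a deformation.
The classification is replaced by the one-paragraph proof of
Lemma \ref{grid}, which says that such a line always exists. This fact can also
be extracted from the known classification; our contribution is the direct
argument. Grids occur in a different role in \cite[Section 4]{NY}, and Solymosi
\cite{So} uses a count of ordinary lines in a case-by-case proof that real
configurations of $8$ points have rational realizations.

The other two steps are made elementary as well. Realization spaces are
replaced by polynomials in one variable, and Thom's lemma by an explicit
differential equation.

In Section \ref{defs} we pass from lines to points by duality. Section
\ref{deform} deals with deformations, and Section \ref{eight} completes the
proof. In \cite{GTV} every two lines of an arrangement meet in $\C^2$ (the
unique intersection property of \cite[Subsection 2.4]{GTV}). Section
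\ref{nine} is a supplement which removes this assumption. It distinguishes a
few cases, and is not needed for the theorem proved in \cite{GTV}.

\section{Point configurations related to line arrangements}\label{defs}

\subsection{The dual configuration}

A \emph{configuration} is a list $S=(p_1,\dots,p_n)$ of distinct points of
$\C\PP^2$. It is \emph{real} if the points lie in $\R\PP^2$. A line is
\emph{rich} if it contains at least three points of $S$. Two configurations of
$n$ points have the \emph{same type} if the same triples of indices give
collinear points in both.

Represent $p_i$ by a row vector $v_i$. The line dual to $p_i$ has the equation
$v_iz=0$, where $z\in\C^3$ is a column vector. We put
$$M(S)=\{[z]\in\C\PP^2 : v_iz\neq0 \text{ for all } i\}.$$

An arrangement $\cL$ gives two configurations: $S_\cL$, which is dual to its
lines, and $S_\cL^+$, which has in addition the point $p_\infty$ dual to the
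line at infinity. The projective complement of $\cL$ is $M(S_\cL)$, and the
affine complement is $M(S_\cL^+)$. Rich lines are dual to \emph{multiple
points}, where three or more lines meet.

Three lines of $\cL$ are concurrent in $\C\PP^2$ exactly when they have a
common point in $\C^2$ or are pairwise disjoint there. Two lines are concurrent
with the line at infinity exactly when they are disjoint in $\C^2$. Hence, if
$\cL$ and $\cL'$ have isomorphic lattices and their lines are numbered
accordingly, then $S_\cL^+$ and $S_{\cL'}^+$ have the same type, and so do
$S_\cL$ and $S_{\cL'}$.

\subsection{Ordinary lines}\label{ordinary}

We use the following classical result; see \cite{AZ} for Kelly's short proof.

\begin{thm}[Sylvester--Gallai]
If a finite set of points in $\R\PP^2$ is not contained in a line, then some
line contains exactly two of the points.
\end{thm}

Such a line is called \emph{ordinary}. Let $a,b$ be its two points. We can
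choose real coordinates in which it is the line at infinity, $a$ is the
vertical direction and $b$ is the horizontal direction. All the other points
then lie in $\R^2$. We call these \emph{adapted coordinates}.

\section{Deformations of arrangements}\label{deform}

\subsection{Invariance of the complement}

The next statement is due to Randell \cite{Ra}. As usual, it is proved by
integrating a vector field; here the field can be written down.

\begin{prop}\label{isotopy}
Let $v_1(t),\dots,v_n(t)$, $0\le t\le1$, be smooth row vectors which represent
configurations $S_t$, all of the same type. Then $M(S_0)$ and $M(S_1)$ are
diffeomorphic.
\end{prop}

\begin{proof}
Call a set $B$ of indices a \emph{basis} if $(v_j)_{j\in B}$ is a basis of the
span of $v_1,\dots,v_n$. This does not depend on $t$. If $V$ is the matrix with
rows $v_j$, $j\in B$, then $X_B=-V^*(VV^*)^{-1}\dot V$ is a smooth $3\times3$
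matrix with $\dot v_j+v_jX_B=0$ for $j\in B$. Write
$v_i=\sum_{j\in B}c^B_{ij}(t)v_j$. Differentiating, we get
\begin{equation}\label{frozen}
\dot v_i+v_iX_B=\sum_{j\in B}\dot c^B_{ij}\,v_j .
\end{equation}

On $U=\{(t,z)\in[0,1]\times\C^3 : v_i(t)z\ne0\text{ for all }i\}$, let
$\rho_B(t,z)$ be the weights which are proportional to
$\prod_{j\in B}|v_jz|^{-1}$ and add up to $1$ over all bases. They are smooth.
Consider the equation
$$\dot z=\sum_B\rho_B(t,z)\,X_B(t)\,z .$$
If $c^B_{ij}$ is not identically zero, then $B'=(B\setminus\{j\})\cup\{i\}$ is
a basis, and $\rho_B|v_jz|=\rho_{B'}|v_iz|\le|v_iz|$. So by \eqref{frozen},
every solution satisfies
$$\Bigl|\frac{d}{dt}(v_iz)\Bigr|
=\Bigl|\sum_B\sum_{j\in B}\dot c^B_{ij}\,\rho_B\,v_jz\Bigr|\le C|v_iz|,
\qquad |\dot z|\le C|z|,$$
for some constant $C$. Thus $|v_iz|$ and $|z|$ change by a factor of at most
$e^C$. Every solution therefore stays in a compact subset of $U$, and extends
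to all of $[0,1]$. The map $z(0)\mapsto z(1)$ is a diffeomorphism between the
slices $t=0$ and $t=1$ of $U$. It commutes with multiplication by nonzero
complex scalars, since these do not change the weights. Hence it induces a
diffeomorphism $M(S_0)\to M(S_1)$.
\end{proof}

\subsection{Polynomial families}

\begin{defn}
Two configurations $S=(p_i)$ and $S'=(p_i')$ of the same type are
\emph{linked} if there are polynomial maps $v_i\colon\C\to\C^3$ such that
$v_i(0)$ represents $p_i$, $v_i(1)$ represents $p'_i$, and
$\det(v_i,v_j,v_k)$ is identically zero whenever $p_i,p_j,p_k$ are collinear.
\end{defn}

\begin{lem}\label{linked}
If $S$ and $S'$ are linked, then $M(S)$ and $M(S')$ are diffeomorphic.
\end{lem}

\begin{proof}
Any of the vectors $v_i(t)$ which are independent at $t=0$ are independent for
all but finitely many $t$, since one of their maximal minors is a nonzero
polynomial. So, outside a finite set $Z\subset\C\setminus\{0,1\}$, the
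$v_i(t)$ represent a configuration of the same type as $S$. Apply Proposition
\ref{isotopy} along a smooth path from $0$ to $1$ in $\C\setminus Z$.
\end{proof}

The following is a one-variable version of \cite[Lemma 3.2]{NY}. Recall that in
homogeneous coordinates the cross product gives both the line through two
points and the point common to two lines.

\begin{lem}\label{add}
Let $S$ and $S'$ have the same type, and suppose that $p_n$ lies on at most two
rich lines of $S$. If $S\setminus\{p_n\}$ and $S'\setminus\{p'_n\}$ are linked,
then so are $S$ and $S'$.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_{n-1}$ be the given polynomial maps. Choose two distinct lines
$H_1,H_2$ through $p_n$, including all the rich ones. Choose $H'_1,H'_2$
through $p'_n$ likewise, so that corresponding rich lines have the same index.

If $H_r$ is rich, take two of its points $p_i,p_j$ with $i,j<n$, and put
$m_r=v_i\times v_j$. By hypothesis, $m_r\cdot v_k=\det(v_i,v_j,v_k)$ vanishes
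identically for every $p_k\in H_r$ with $k<n$. If $H_r$ is not rich, let
$m_r(t)$ interpolate linearly between coordinate vectors of $H_r$ and $H'_r$.
In either case $m_r(0)$ represents $H_r$ and $m_r(1)$ represents $H'_r$.

Put $v_n=m_1\times m_2$. It represents $p_n$ at $t=0$ and $p'_n$ at $t=1$. A
collinear triple containing $p_n$ lies on a rich $H_r$. Its three vectors are
annihilated by the nonzero polynomial vector $m_r$, so their determinant
vanishes identically.
\end{proof}

\section{Arrangements with up to $8$ lines}\label{eight}

The hypotheses of the theorem are used only through the next lemma.

\begin{lem}\label{grid}
In a nonempty real configuration of at most $8$ points, some point lies on at
most two rich lines.
\end{lem}

\begin{proof}
Suppose that every point lies on at least three rich lines. Then the points are
not collinear, so we may take adapted coordinates, with $a,b$ at infinity and
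at most six points in $\R^2$. Each rich line through $a$ is vertical and
contains at least two of these points. So there are exactly six, two on each of
three vertical lines. In the same way they lie on three horizontal lines, and
hence in a $3\times3$ grid. Of the two points in the middle column, one, say
$p$, is not the center of the grid. Some rich line through $p$ is neither
vertical nor horizontal, so it contains three points of the grid, one in each
column and one in each row. Being in the middle column, $p$ lies between the
other two. Hence it is also in the middle row, a contradiction.
\end{proof}

\begin{prop}\label{eightpoints}
Two real configurations of the same type with at most $8$ points are linked.
\end{prop}

\begin{proof}
Use induction on the number of points, starting from the empty configuration.
Delete the point given by Lemma \ref{grid}, together with its counterpart, and
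restore them by Lemma \ref{add}.
\end{proof}

We can now prove the theorem of Garber, Teicher and Vishne.

\begin{thm}\label{main}
Let $\cL$ and $\cL'$ be real arrangements of at most $8$ lines in which, as in
\cite{GTV}, every two lines meet. If their incidence lattices are isomorphic,
then their affine complements are diffeomorphic, and so are their projective
complements. In particular, the lattice determines both fundamental groups.
\end{thm}

\begin{proof}
By Proposition \ref{eightpoints}, $S_\cL$ and $S_{\cL'}$ are linked. Since no
two lines are parallel, $p_\infty$ lies on no rich line of $S_\cL^+$. So
$S_\cL^+$ and $S_{\cL'}^+$ are linked by Lemma \ref{add}. Apply Lemma
\ref{linked} to both pairs.
\end{proof}

\section{Arrangements with parallel lines}\label{nine}

If parallel lines are allowed, the proof for the projective complement is
unchanged. For the affine complement, $S_\cL^+$ may now be any real
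configuration of $9$ points, and we need the following.

\begin{prop}\label{ninepoints}
If $S$ and $S'$ are real configurations of $9$ points of the same type, then
$M(S)$ and $M(S')$ are diffeomorphic.
\end{prop}

The case of nine projective lines was treated by Ye \cite{Ye}, using \cite{NY},
Hirzebruch's inequality and the list of $9_3$ configurations. We give a direct
proof of the proposition.

By Proposition \ref{eightpoints} and Lemmas \ref{add} and \ref{linked}, we may
assume that \emph{every point lies on at least three rich lines}. The cases
below depend only on the type, so with corresponding choices of points $S$ and
$S'$ fall under the same case. We may choose projective coordinates for each of
them separately.

\subsection{Configurations with four collinear points}

Suppose that a line $H$ contains $k\ge4$ points. Through these points pass at
least $2k$ other rich lines, each containing at least two of the $9-k$ points
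off $H$. Thus $2k\le\binom{9-k}{2}$, and $k=4$. Send $H$ to infinity. We get
five points in $\R^2$, and eight lines spanned by them which form four parallel
pairs. The four directions are the points on $H$.

No three of the five points are collinear. Indeed, suppose that $p,q,r$ lie on
a line $K$, and let $d,e$ be the other two. The eight lines must be $K$, $de$,
and the six lines joining $d,e$ to $p,q,r$. So $K$ is parallel to $de$, and
each of $dp,dq,dr$ is parallel to one of $ep,eq,er$. Then the translation by
$e-d$ maps the finite set $\{p,q,r\}$ into itself, which is impossible.

Each parallel pair therefore misses exactly one of the five points.

\smallskip
\emph{Two pairs miss the same point $p$.} The other four points form a
parallelogram, which we take to be $(\pm1,0),(0,\pm1)$. Each of the two
remaining pairs consists of a diagonal and a line through $p$ and a vertex.
Hence $p=(\pm1,\pm1)$, and after reflections $p=(1,1)$.

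\smallskip
\emph{The pairs miss four distinct points $p_1,\dots,p_4$.} Take the fifth
point as the origin. The pair missing $p_i$ consists of the line from the
origin to some $p_{\sigma(i)}\ne p_i$, and the line through the remaining two
points. Since the eight lines are distinct, $\sigma$ is a permutation with no
$2$-cycle. So it is a $4$-cycle, and we may assume that $\sigma(i)=i+1$ modulo
$4$. The parallelisms now read
$$\det(p_i,p_{i+1})=\det(p_i,p_{i+2})\qquad(i \bmod 4).$$
Shifting the indices by one changes $x=\det(p_2,p_4)/\det(p_1,p_3)$ into
$-1/x$, so we may assume that $x>0$. With $p_1=(1,0)$ and $p_3=(0,1)$, the four
equations give $p_2=(x,1)$ and $p_4=(1,x)$. Hence $x=x^2-1$, and
$x=(1+\sqrt5)/2$. (This is the dual of the Falk--Sturmfels arrangement; see
\cite[Example 5.2]{NY}.)

\smallskip
In both cases $S$ and $S'$ are projectively equivalent as unordered sets, so
$M(S)$ and $M(S')$ are diffeomorphic.

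\subsection{Configurations with no four collinear points}

Take adapted coordinates. Among the seven points in $\R^2$, exactly three
disjoint pairs lie on vertical lines, and exactly three on horizontal lines.
Regard these pairs as the edges of a graph. It has seven vertices and six
edges, its degrees are at most $2$, and its cycles have even length. So it is a
rectangle and a path with three vertices, or a hexagon and an isolated vertex,
or a path with seven vertices.

Call the other rich lines \emph{slanted}. A slanted line contains three
pairwise nonadjacent vertices, and a vertex of degree $d$ lies on at least
$3-d$ slanted lines.

We show that $S$ and $S'$ are linked, in suitable coordinates. For this it is
enough to place them, at values $u=u_0$ and $u=u_1$, in a family which depends
rationally on $u$ and satisfies their collinearities identically: one then
substitutes $u=(1-t)u_0+tu_1$ and clears denominators.

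\smallskip
\emph{A rectangle and a path.} A slanted line is either a diagonal of the
rectangle or the line through the ends of the path. These give at most $1+1+2$
incidences with the vertices of the path, whereas $2+1+2$ are needed. So this
case does not occur.

\smallskip
\emph{A hexagon and a vertex $c$.} Take $c$ as the origin. The vertices
$p_1,\dots,p_6$ of the hexagon are, in order,
$$(x_1,y_1),\ (x_2,y_1),\ (x_2,y_2),\ (x_3,y_2),\ (x_3,y_3),\ (x_1,y_3),$$
where the $x_i$ are distinct and nonzero, and so are the $y_i$. The three
slanted lines through $c$ pair off nonadjacent vertices. Up to a shift of the
indices by $2$ or $4$, the pairs are $14,25,36$ or $14,26,35$.

For $14,25,36$ the conditions of collinearity with $c$ are
$$x_1y_2=x_3y_1,\qquad x_3y_1=x_2y_3,\qquad x_2y_3=x_1y_2,$$
and the first two imply the third (this is Pappus' theorem). Link the eight
points other than $c$ to their counterparts by Proposition \ref{eightpoints},
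and represent $c$ by $(v_1\times v_4)\times(v_2\times v_5)$. For $t$ near $0$
the same computation applies in complex coordinates. So the third collinearity
holds near $t=0$, and therefore identically.

For $14,26,35$ no other slanted line exists, as the only candidates $135$ and
$246$ contain the pairs $35$ and $26$. Scale so that $x_1=y_1=1$. The
conditions are $y_2=x_3$ and $x_2y_3=1=x_3y_2$. As $x_3\ne1$, they amount to
$x_3=y_2=-1$ and $y_3=1/x_2$. This is a rational family with parameter
$u=x_2$.

\smallskip
\emph{A path $p_1,\dots,p_7$.} The candidates for slanted lines are
$$135,\ 136,\ 137,\ 146,\ 147,\ 157,\ 246,\ 247,\ 257,\ 357.$$
Two slanted lines share at most one index. Every index occurs, and $1$ and $7$
occur at least twice. If no slanted line contained both $1$ and $7$, the lines
through $1$ would be $135$ and $146$, and by symmetry $357$ would occur. This
is incompatible with $135$. So, up to reversing the path, $137$ or $147$
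occurs.

If $137$ occurs, then the index $1$ forces $146$, the index $5$ forces $257$,
and no other candidate is compatible with these. If $147$ occurs, the remaining
candidates are $135,136,246,257,357$. We need one of $135,136$ and one of
$357,257$, but cannot have both $135$ and $357$. Reversal interchanges $136$
and $257$, so we may assume that $257$ occurs. If $135$ occurs too, the index
$6$ forces $246$.

Thus $257$ occurs in all cases. Interchanging the axes if necessary, and making
an affine change in each coordinate, we may take $p_1,\dots,p_7$ to be
$$(u,0),\ (0,0),\ (0,w),\ (1,w),\ (1,1),\ (s,1),\ (s,s),$$
with $u,0,1,s$ distinct. The possibilities for the other slanted lines are
listed below.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Lines & Conditions\\
\hline\hline
$137$, $146$ & $w(s-u)=-su=1-u$\\
\hline
$147$, $136$ & $w(s-u)=s(1-u)=-u$\\
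\hline
$147$, $136$, $246$ & $w(s-u)=s(1-u)=-u$, \ $ws=1$\\
\hline
$147$, $135$, $246$ & $w(s-u)=s(1-u)$, \ $w(1-u)=-u$, \ $ws=1$\\
\hline
\end{tabular}
\end{center}

The first row gives the rational family $s=(u-1)/u$, $w=(1-u)/(s-u)$. The
second gives the rational family $s=u/(u-1)$, $w=(u-1)/(u-2)$. In the latter
$ws=u/(u-2)\ne1$, so the third row does not occur. In the last row
$w=1/s=u/(u-1)$, and the first equation becomes $2u^2-2u+1=0$, which has no
real root.

By Lemma \ref{linked}, this completes the proof of Proposition
\ref{ninepoints}. \qed

\medskip

The configurations $S_\cL$ and $S_\cL^+$ have at most $9$ points when $\cL$ has
at most $8$ lines. Propositions \ref{eightpoints} and \ref{ninepoints} and
Lemma \ref{linked} therefore give:

\begin{thm}
Theorem \ref{main} holds for all real arrangements of at most $8$ lines,
parallel lines being allowed.
\end{thm}

\end{document}
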